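\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\veps{\varepsilon}
\def\Re{\mathop{\rm Re}}
\def\Im{\mathop{\rm Im}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\epf}{\hspace*{\fill}$\Box$\medskip}

\begin{document}
\centerline{\large\bf Finite TYZ expansions and the Lu--Tian conjecture}
\centerline{\large\bf for real algebraic metrics}
\vskip 0.5cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf Abstract}
{\small
Lu and Tian conjectured that the Fubini--Study metric is, up to automorphisms, the only metric in its class on $\C P^n$ whose Szeg\H{o} kernel has no logarithmic term. They proved this for $n=1$ and for metrics close to the Fubini--Study metric. We prove the conjecture in every dimension for all real algebraic Hermitian metrics, with no assumption of symmetry or closeness. More precisely, such a metric is standard as soon as the Tian--Yau--Zelditch (TYZ) expansion of its Kempf distortion function has finitely many terms. The difficulty is that the complexified potential may branch, as it does on the Kepler manifold. We show that a finite expansion forces the branch locus to be Levi degenerate, and that on projective space such a locus is empty.

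\vskip 0.3cm\noindent
{\it Keywords}: K\"ahler manifolds; TYZ expansion; Szeg\H{o} kernel; logarithmic term; diastasis; Segre varieties.

\noindent
{\it Subj.Class}: 53C55, 32A25, 32V40}

\section{Introduction and statements of the main results}

Let $(L,h)$ be a positive Hermitian line bundle on an $n$-dimensional complex manifold $M$, and let $\omega\in c_1(L)$ be its curvature form. If $\{s_j\}$ is an orthonormal basis of the square integrable holomorphic sections of $L^m$, Kempf's distortion function is $T_m=\sum_jh^m(s_j,s_j)$. For compact $M$, work of Tian \cite{Ti}, Zelditch \cite{Ze} and Catlin \cite{Cat} gives the TYZ expansion
\begin{equation}\label{tyz}
T_m(x)\sim\sum_{j\ge0}a_j(x)\,m^{n-j},\qquad a_0=1 .
\end{equation}
The $a_j$ are universal polynomials in the curvature and its covariant derivatives \cite{Lu}. We call the expansion {\em finite} if $a_j\equiv0$ for all large $j$. No condition is imposed on the remainder.

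Compact homogeneous manifolds have finite expansions. Gramchev and Loi \cite{GL} found that the same is true of the Kepler manifold, that is, the cone $\{z\cdot z=0,\ z\ne0\}$ with potential $\sqrt{z\cdot\bar z}$, although its scalar curvature is not constant. This raises the problem of describing all metrics with finite expansion (see \cite{LMZ}).

The central case of the problem is a conjecture of Lu and Tian \cite{LT}, modelled on Ramadanov's conjecture for the Bergman kernel. Consider the Szeg\H{o} kernel of the unit circle bundle of $L^*$, taken with respect to the natural volume form. They proved that if its logarithmic term vanishes, then $a_j=0$ for all $j>n$. They conjectured that for $(M,L)=(\C P^n,{\cal O}(1))$ the logarithmic term vanishes only when $\omega$ is the pull-back of $\omega_{FS}$ by an automorphism, and they proved this for $n=1$ and for $h$ close to the standard metric. The local result was recently extended to compact Hermitian symmetric spaces by Loi, Palmieri and Zuddas \cite{LPZ}, and to the Bergman kernel by Lu and Shi \cite{LS}. Homogeneous examples are studied in \cite{EZ} and \cite{EXX2}, and the related rigidity problem for algebraic Bergman kernels in \cite{EXX1}.

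Our purpose is to prove the conjecture globally for real algebraic metrics. A positive metric $h$ on ${\cal O}(1)$ is the same as a smooth, positive, strictly plurisubharmonic function $r$ on $\C^{n+1}\setminus0$ with $r(\lambda Z)=|\lambda|^2r(Z)$, and then $\omega=\frac{i}{2\pi}\partial\bar\partial\log r$. We call $h$ {\em real algebraic} if $r$ is an algebraic function of $Z,\bar Z$. Equivalently, the circle bundle $\{r=1\}$ lies in a real algebraic hypersurface. In that case $r$ is real analytic and semialgebraic \cite{BCR}. These metrics include all Bergman metrics, so they are $C^\infty$ dense.

\begin{theorem}\label{main}
Let $h$ be a positive real algebraic metric on ${\cal O}(1)\to\C P^n$. If its TYZ expansion is finite, then $r$ is a Hermitian form. Hence $\omega$ is the pull-back of $\omega_{FS}$ by an automorphism.
\end{theorem}

\begin{corollary}
The Lu--Tian conjecture holds for real algebraic metrics in every dimension.
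\end{corollary}

The conjecture for arbitrary smooth metrics is not settled here; see Remark \ref{last}.

Write $r(Z)=K(Z,\bar Z)$. The algebraic function $K(Z,W)$ determines Calabi's diastasis \cite{Ca}. It may have any number of branches, with arbitrary singularities, and the Kepler manifold shows that branching is locally compatible with a finite expansion. The proof has two new ingredients.
\begin{itemize}
\item A finite expansion gives an {\em exact} reproducing formula on small balls of the diastasis. We continue it through all the singularities of a Segre variety (Theorem \ref{segre}). It follows that $K$ can branch only along Levi degenerate hypersurfaces.
\item A covering of $\C P^n\times\C P^n$ with Levi degenerate branch locus is trivial if it has an unramified section over the real diagonal (Theorem \ref{cover}).
\end{itemize}
The use of Segre varieties in this kind of problem goes back to Webster \cite{We}. Detecting singularities by continuing integrals is the method of Petrovsky's theory of lacunas; see \cite{Va}.

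Section \ref{s2} derives the reproducing formula, and Section \ref{s3} propagates it. Section \ref{s4} deals with the branch locus. Section \ref{s5} contains the theorem on coverings and the proof of Theorem \ref{main}.

\section{The reproducing formula on a Segre variety}\label{s2}

Throughout, $r$ is real algebraic and $a_j=0$ for $j>J$, where $J\ge n$. The letter $\veps$ denotes small positive constants. The function $K$ is homogeneous of degree one in each variable. Put
$$\varphi(x,y)=\log K((1,x),(1,y)),\qquad X=\C P^n\times\C P^n,\qquad\Delta=\{(x,\bar x)\}.$$
Let $\pi:V\to X$ be the normalization of $X$ in the field generated by $e^\varphi$. The original branch of $K$ gives a holomorphic section of $\pi$ near $\Delta$. The generic fibre of the second projection $V\to\C P^n$ is irreducible. Indeed, the finite part of its Stein factorization has a continuous section, so it has degree one.

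For any holomorphic germ $\varphi$ with $\det\varphi_{xy}\ne0$, the universal formulas define functions $a_j(x,y)$. In our case they vanish for $j>J$ on every branch. Set
$$P=\sum_ja_jm^{n-j},\qquad A_m=Pe^{m\varphi},\qquad B_m=e^{-m\varphi}\det\varphi_{xy}.$$
Berman, Berndtsson and Sj\"ostrand \cite[\S2.3]{BBS} characterize the $a_j$ as follows. After the substitution $\varphi(x,y)-\varphi(z,y)=\theta\cdot(x-z)$, the kernel $\int A_m(x,y)B_m(z,y)\,dy$ defines a formal pseudodifferential operator with full symbol $1$. (A universal constant is absorbed in the integral.) Its transpose then also has symbol $1$. Thus, for $u=e^{mS}u_0$ and in the sense of formal stationary phase,
\begin{eqnarray}
\int A_m(x,y)B_m(z,y)\,u(z)\,dz\,dy&=&u(x),\label{rep1}\\
\int u(x)\,A_m(x,y)B_m(z,y)\,dx\,dy&=&u(z).\label{rep2}
\end{eqnarray}
The symmetry between these formulas is a form of Karabegov's duality of star products \cite{Ka}.

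Fix a generic point $o$ with $r(o)=1$, and choose linear coordinates with $o=(1,0)$. The {\em Segre variety} $Y\subset\C^{n+1}$ is the closure of the set $K(Z,\bar o)=1$, all branches included. It is an irreducible hypersurface, birational to the fibre of $V$ over $\bar o$, and is parametrized by $Z=e^{-\varphi(x,0)}(1,x)$. Let $\nu:\tilde Y\to Y$ be its normalization, and regard $o$ as a point of the original branch in $\tilde Y$. The function $\log r|_Y$ is the diastasis, so $r$ has a nondegenerate local minimum at $o$. We shall use the rational $n$-form
$$\eta=\det\varphi_{xy}(x,0)\,dx$$
on $\tilde Y$. For a function $\chi$ of one variable, define on $\C^{n+1}\setminus0$
$$\Theta_\chi(Z)=\sum_{j=0}^Ja_j([Z])\,\big((t\partial_t)^{J-j}\chi\big)(r(Z)).$$
Its holomorphic derivatives have the form
\begin{equation}\label{theta}
\partial_Z^\beta\Theta_\chi=\sum_{j=0}^{J+|\beta|}f_{\beta,j}\,\chi^{(j)}(r),\qquad f_{\beta,J+|\beta|}=r^J(\partial_Zr)^\beta,
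\end{equation}
with $f_{\beta,j}$ real analytic.

\begin{lemma}\label{local}
Let $\alpha$ be a holomorphic $n$-form near $o\in\tilde Y$. Then, on a small neighbourhood of $o$,
$$\int\partial_Z^\beta\Theta_\chi\;\alpha\wedge\bar\eta=0\qquad\mbox{for all $\beta$ and all }\chi\in C_c^\infty(1,1+\veps).$$
\end{lemma}
\pf
First take $\chi(t)=t^{-s}$. At $Z=\lambda(1,x)$ we have
$$\partial_Z^\beta\Theta_\chi=\lambda^{-|\beta|}|\lambda|^{-2s}(Q_\beta A_{-s})(x,\bar x),$$
where $Q_\beta$ is a holomorphic differential operator in $x$, polynomial in $s$. On $Y$ we have $\bar\lambda^{-s}\bar\eta=B_{-s}(0,\bar x)\,d\bar x$. Integrate by parts and apply (\ref{rep2}) with $m=-s$ and $z=0$. This shows that the asymptotic expansion of the integral as $s\to+\infty$ is a polynomial in $s$.

Now put $v_j(t)=\int_{r<t}f_{\beta,j}\,\alpha\wedge\bar\eta$. By the analytic Morse lemma in even dimension, $v_j$ is analytic on $[1,1+\veps)$. Our integral is $\sum_j\int\chi^{(j)}dv_j$. Up to boundary terms this equals $\int\chi v\,dt$, where $v=\sum_j(-1)^jv_j^{(j+1)}$. Since no negative powers of $s$ occur, $v$ is flat at $1$. Hence $v=0$.
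\epf

\section{Propagation of the reproducing formula}\label{s3}

Call a prime divisor of $\tilde Y$ {\em bad} if, at its generic point, $\nu$ is not an immersion or $\eta$ has a pole. There are finitely many bad divisors.

\begin{theorem}\label{segre}
The variety $\tilde Y$ has no bad divisor, and $r>1$ on $Y\setminus\{o\}$.
\end{theorem}

\pf
We enlarge the sublevel sets of $r$. At a critical level, the reproducing formula shows that certain integrals extend analytically from below. We then perturb $r$ to a stratified Morse function and examine its critical points one at a time.

Choose a resolution $\hat Y\to\tilde Y$ and a regular $n$-form $\alpha\ne0$ on $\hat Y$ such that $\alpha\otimes\eta$ has no poles. We may assume that the exceptional locus, the bad divisors and the divisors of $\alpha$ and $\eta$ lie in a normal crossing divisor $E$. Put $\mu=\alpha\wedge\bar\eta$. This measure is locally bounded on $\hat Y$, and so are all its derivatives along smooth vector fields that are logarithmic along $E$. Fix algebraic Whitney stratifications of the maps $\hat Y\to\tilde Y\to Y$, compatible with $E$. Critical points are understood in the stratified sense. We use two facts repeatedly.
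\begin{itemize}
\item[(A)] If a real function has no critical point on the support of a test function $f$, it pushes $f\mu$ forward to a smooth density. This follows by integration by parts along a logarithmic vector field.
\item[(B)] The integral of a bounded subanalytic family with one real parameter is, on each side of each point $t_1$, a polynomial in $\log|t-t_1|$ whose coefficients are convergent Puiseux series \cite{CLR}. In particular, it is analytic wherever it is smooth.
\end{itemize}

Let $Y_t$ be the component of $\{r<t\}\subset\tilde Y$ containing $o$. Call $t>1$ {\em good} if
\begin{itemize}
\item[(i)] $Y_t\cap\{r<t'\}=Y_{t'}$ for $1<t'<t$;
\item[(ii)] $Y_t$ meets no bad divisor;
\item[(iii)] $\int_{Y_t}g\,\partial_Z^\beta\Theta_\chi\,\mu=0$ for all $g\in\C[\tilde Y]$, all $\beta$ and all $\chi\in C_c^\infty(1,t)$.
\end{itemize}
Values close to $1$ are good by Lemma \ref{local}, and increasing limits of good values are good. Since $\tilde Y$ is connected, the theorem follows if every $t$ is good. So we fix a good $t_0$ and prove that some larger value is good.

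Put $D=r-t_0$ and $\Omega=\{D<0\}\subset\C^{n+1}$. The function $D|_Y$ has no critical values in $[-\veps,\veps]$ other than $0$. Let ${\cal C}\subset\partial\Omega$ be its critical set at level $0$. If ${\cal C}$ is empty, we are done by (A) and (B).

By Forn{\ae}ss \cite{Fo}, a neighbourhood of $\bar\Omega$ embeds holomorphically in some $\C^N$, transversally to the boundary of a strictly convex domain whose preimage is $\Omega$. Pulling back tangent hyperplanes, we get holomorphic functions $\zeta=\zeta_{Z_0}$ near $\bar\Omega$ that depend smoothly on $Z_0\in\partial\Omega$. They satisfy $\zeta(Z_0)=0$, $d\zeta(Z_0)=\partial D(Z_0)$ and, for some $N_0$,
\begin{equation}\label{peak}
\begin{array}{ll}
\Re\zeta\le-\veps(|D|+|Z-Z_0|^2)&\mbox{on }\bar\Omega,\\[2pt]
\Re\zeta\le\frac12D+N_0D^2-\veps|Z-Z_0|^2&\mbox{near }\partial\Omega.
\end{array}
\end{equation}
By Taylor expansion at the origin, (iii) remains true when $g$ is multiplied by a function holomorphic near $\bar\Omega$.

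\begin{lemma}\label{taylor}
Let $Z_0\in{\cal C}$ and $g\in\C[\tilde Y]$. There is a nonempty open set ${\cal W}\subset\{w_0<0,\ \Re w_1>0\}$ with the following property. For every smooth function $f$ on $\C^{n+1}\setminus0$, the integral
$$\int_{Y_{t_0+t}}\frac{fg\,\mu}{c-\zeta},\qquad(t,c)=\delta w,\quad w\in{\cal W},\quad\delta\downarrow0,$$
is asymptotic, with all its derivatives, to a formal power series in $(t,c)$.
\end{lemma}
\pf
Put
$$I_k(t,c;f)=\frac1{k!}\int_{Y_{t_0+t}}(t-D)^k\,\frac{fg\,\mu}{c-\zeta}.$$
Resolve singularities, with $\delta$ and $w$ among the variables, so that $\delta$, $\delta w_0-D$, $\delta w_1-\zeta$ and the density of $\mu$ become monomials times units. By Sard's theorem, there is a connected open set ${\cal W}$ over which $w$ is part of the adapted coordinates. The Mellin transform in $\delta$ then gives, as in \cite{Je}, differentiable expansions
$$I_k(\delta w;f)\sim\sum_{\kappa\in\frac1q\Z}\ \sum_{j\le2n}u_{k,\kappa,j}(w;f)\,\delta^\kappa\log^j\delta .$$
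Here $q$ is independent of $k$, and the coefficients are distributions in $f$. Call a nonzero term {\em singular} unless it is a homogeneous polynomial in $(t,c)$. We must show that there are no singular terms.

By (\ref{peak}) we have $|t-D|\le C|c-\zeta|$ on the domain of integration. So the derivatives of $I_k$ of order less than $k$ are bounded, and $I_0=O(\delta^{-1})$. Hence every singular term has $\kappa-k\ge-1$. Suppose that singular terms exist, and choose one with $\kappa-k$ minimal over all $k$ and $f$. By (A), no singular term occurs when $f$ vanishes near ${\cal C}$. A suitable finite combination of evaluations in $w$, chosen to kill the nonsingular terms, therefore turns $u_{k,\kappa,j}$ into a distribution $u\ne0$ supported in ${\cal C}$.

Let $H$ be holomorphic near $\bar\Omega$. Apply (iii) to $gH/(c-\zeta)$, with $\chi(r)=(t_0+t-r)_+^{k+J+|\beta|}$ cut off near $r=1$. This $\chi$ is allowed by approximation. By (\ref{theta}),
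$$I_k\big(Hr^J(\partial_Zr)^\beta\big)=\sum_{i\ge1}I_{k+i}(f_i)+\mbox{(a smooth function of $t,c$)},$$
where the sum is finite and the $f_i$ are smooth. By minimality, the right side has no singular term of degree $\kappa$. Replacing $u$ by $r^Ju$, we get
\begin{equation}\label{ann}
u\big(H(\partial_Zr)^\beta\big)=0\qquad\mbox{for all $H$ and $\beta$}.
\end{equation}

Since $r$ is strictly plurisubharmonic, polynomials in $Z$ and $\partial_Zr$ realize every jet at every point $Z_1\in\partial\Omega$. By (\ref{peak}), a function vanishing to high order at $Z_1$, multiplied by $e^{\lambda\zeta_{Z_1}}$, is bounded together with a given number of derivatives by a high power of $\lambda^{-1}$ within distance $1/\lambda$ of $\partial\Omega$. So (\ref{ann}) gives, for every smooth $f$ and uniformly in $Z_1$,
\begin{equation}\label{flat}
u\big(fe^{\lambda\zeta_{Z_1}}\big)=O(\lambda^{-\infty}).
\end{equation}

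The semialgebraic set ${\cal C}$ has a stratification by real manifolds tangent to $\ker\partial r$, because each piece lies in a complex stratum on which $r$ is critical. Near some point of its support, $u$ is supported in one such manifold ${\cal C}_1$, of dimension $d$ say. Choose $f$ supported there and vanishing on ${\cal C}_1$ to the transversal order of $u$, so that $fu$ is a nonzero distribution on ${\cal C}_1$. For $Z_1\in{\cal C}_1$, the restriction of $\zeta_{Z_1}$ to ${\cal C}_1$ vanishes to second order at $Z_1$, and its Hessian has negative definite real part. So for every test function $\psi$ on ${\cal C}_1$,
$$\lambda^{d/2}\int_{{\cal C}_1}\psi(Z_1)e^{\lambda\zeta_{Z_1}}dZ_1$$
converges in $C^\infty$ to $\psi$ times a fixed nowhere vanishing function. Now (\ref{flat}) gives $fu=0$, a contradiction.
\epf

Next we perturb. Let $b_1$ be a complex linear form, and let $b_2$ be a holomorphic polynomial of degree at most two with $b_2(0)=0$. Put $D_b=D+\Re b_1$, let $Y(t,b)$ be the component of $\{D_b<t\}\subset\tilde Y$ containing $o$, and set
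$$I(t,c,b)=\int_{Y(t,b)}\frac{fg\,\mu}{c-\zeta-b_2}.$$
We consider this integral on the convex set of $(c,b_2)$ for which the denominator has positive real part on the closure of $Y(t,b)$.

\begin{lemma}\label{conv}
To each triple $(Z_0,g,f)$, with $f$ real analytic near $\bar\Omega\setminus0$, there corresponds a convergent power series $\hat I(t,c,b)$, holomorphic in $(c,b_2)$, with the following property. Given finitely many triples, there are nonempty open sets of $b_1$ and numbers $t_*<0$, arbitrarily close to $0$, such that $Y(t_*,b)\subset Y_{t_0}$ and $I=\hat I$ for $t$ near $t_*$.
\end{lemma}
\pf
Let $(t,c)=\delta w$. By \L ojasiewicz's inequality for the logarithmic differential of $D$ on $\hat Y$, there is an $N_1$ such that for $|b|\le\delta^{N_1}$ the levels of $D_b$ comparable to $-\delta$ are transversal to $E$. It also gives, by the argument for (A),
$$Y(t,b)=Y_{t_0}\cap\{D_b<t\},\qquad|\partial_b^\beta I|\le C_\beta\,\delta^{-N_1(|\beta|+1)}.$$
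The Taylor coefficients of $I$ at $b=0$ are derivatives in $(t,c)$ of integrals covered by Lemma \ref{taylor}. They define a formal series $\hat I$.

Fix an integer $N_2>N_1$. By the estimate above, $\hat I$ is the asymptotic expansion of $I$ along each curve $(t,c,b)=(\delta w,\delta^{N_2}w')$. Write this expansion as $\sum\delta^jR_j(w,w')$, where $R_j$ is a polynomial of degree at most $j$. By (B), it converges and equals $I$ for small $\delta$. By Baire's theorem, $|R_j|\le C^{j+1}$ on some real open set. By Bernstein's inequality the same holds, with another $C$, on the complex unit polydisc. So $\hat I$ converges.

Apply Baire's theorem again, to all the triples at once and with a common $b_1$. We obtain $I=\hat I$ on open sets of $(w,w')$, for all small $\delta$. The equality extends in $(c,b_2)$ by holomorphy. It extends in $t$ to a common $t_*$, comparable to $-\delta$, by (A) and (B).
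\epf

We now choose the triples. At a generic point of a bad divisor there are coordinates $(z,s)$ in which the divisor is $s=0$ and $\nu$ has transversal multiplicity $e\ge1$. Choose a polynomial $u(Z)$ such that
\begin{equation}\label{gam}
u\eta=s^{e\gamma'-1}\cdot\mbox{unit}\cdot ds\wedge dz,\qquad
\left\{\begin{array}{ll}\gamma'=0&\mbox{if }e=1,\\ \gamma'>0,\ \gamma'\notin\Z&\mbox{if }e\ge2.\end{array}\right.
\end{equation}
For $e=1$ this is possible because $\eta$ has a pole. For $e\ge2$ it is possible because the orders of polynomials along the divisor generate $\Z$. Let $f$ run through $1$ and these finitely many $\bar u$, and let $g$ run through generators of $\C[\tilde Y]$ as a $\C[Z]$-module. We may add any other finite set of pairs $(g,f)$. By compactness, choose finitely many $Z_0$ so that every point of ${\cal C}$ is close to one of them, relative to the radii of convergence of its series.

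\begin{lemma}\label{morse}
There is an $\veps_1>0$ such that, for almost every small $b_1$ given by Lemma \ref{conv} and for $t_*\le t\le\veps_1$, the set $Y(t,b)$ meets no bad divisor,
$$Y(t,b)\cap\{D_b<t_*\}=Y(t_*,b),\qquad\mbox{and}\qquad I=\hat I.$$
\end{lemma}
\pf
For almost every $b_1$, the function $D_b$ is a stratified Morse function \cite[I.2]{GM}. Moreover its critical covectors avoid any prescribed null subset of the conormal bundles of the strata, since $b_1$ is a smooth function of the critical covector and the dimensions agree. The critical points with $|D_b|\le\veps_1$ tend to ${\cal C}$ as $b_1\to0$.

The three assertions persist between critical values, by (A) and (B). Suppose they hold below a critical value $t_1$. Put $F=D_b-t_1$ and $\Gamma=Y(t_1,b)$. Let $p\in\bar\Gamma$ be a critical point with $F(p)=0$. Put $Z_1=\nu(p)$, and let $S\subset Y$ be the stratum of $Z_1$.

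Add a small affine function to a nearby $\zeta_{Z_0}$ to obtain $\zeta_1$ with $\zeta_1(Z_1)=0$ and $d\zeta_1(Z_1)=\partial F(Z_1)$. We may also add any small holomorphic quadratic form in $Z-Z_1$. The estimates (\ref{peak}) hold for $\zeta_1,F,Z_1$. Differentiate $I=\hat I$ in $b_2$ and integrate or differentiate in $c$. For each $f$ in our list, {\em every} $g\in\C[\tilde Y]$ and every $k\ge1$, we find that
\begin{equation}\label{cauchy}
\int_{\Gamma\cap\{F<t\}}\frac{fg\,\mu}{(c-\zeta_1)^k}\quad\mbox{extends holomorphically to }|c|<\veps,
\end{equation}
with bounds uniform for $-\veps<t\le0$. The set $\zeta_1(\Gamma)$ lies in $\{\Re c\le-\veps|c|^2\}$. So we can multiply by $e^{\lambda c}$ and integrate over a contour in $\Re c<0$. This gives, uniformly in $t$,
\begin{equation}\label{lap}
\int_{\Gamma\cap\{F<t\}}fg\,e^{\lambda\zeta_1}\mu=O(e^{-\veps\lambda}),\qquad\lambda\to+\infty .
\end{equation}
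Let $Q$ and $H$ be the quadratic parts at $Z_1$ of $F|_S$ and $\zeta_1|_S$. Then $Q$ is nondegenerate and $Q-2\Re H$ is positive definite. Let $\Lambda(\sigma)$ be the determinant of the form $\sigma Q-H$ in real coordinates. It is a polynomial without zeros on the line $\Re\sigma=\frac12$.

\medskip\noindent{\em Case 1: $S$ is open in $Y$.}
We show that this cannot occur. Here $\mu$ is smooth and nonzero at $p$, and $Q$ has positive index since $p\in\bar\Gamma$. Rescaling (\ref{lap}) gives $\int_{Q<t}e^H=0$ for all $t<0$. (If $\{Q<0\}$ has two components, they contribute equally.) Hence on $\Re\sigma=\frac12$ we have
$$C\Lambda(\sigma)^{-1/2}=\int e^{H-\sigma Q}=\int_{Q>0}e^{H-\sigma Q},$$
and the last integral is holomorphic in $\Re\sigma>\frac12$. So $\Lambda$ has no zero in that half-plane.

Choose coordinates with $Q=|z|^2+\Re\sum k_iz_i^2$ and $k_i\ge0$. Some $k_i$ exceeds $1$. The admissible $H$ form a convex set, on which the number of zeros of $\Lambda$ in the half-plane is constant. For $H=\frac12\sum k_iz_i^2$, the polynomial $\Lambda$ is a multiple of $\prod\sigma(\sigma+(1-\sigma)k_i^2)$. It vanishes at $k_i^2/(k_i^2-1)>1$, a contradiction.

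\medskip
So $S$ has positive codimension. Let $L_p$ be the part of $\{F<0\}\subset\tilde Y$ near $p$. By stratified Morse theory for the finite map $\nu$ \cite[I.9, II.2]{GM}, $L_p$ has the homotopy type of the join of a sphere $S^{\iota-1}$ with the complex link at $p$, where $\iota$ is the index of $Q$.

In codimension one, the complex link consists of $e$ points. In higher codimension it is connected. Indeed, it is the Milnor fibre of a generic linear form on an irreducible slice that is smooth in codimension one. The monodromy permutes its components transitively. It also fixes one of them, because the form vanishes simply somewhere by Bertini's theorem.

Therefore, unless $S$ has codimension one and $\iota=0$, the set $L_p$ is connected and meets every bad divisor through $p$. When $L_p$ is connected it lies in $\Gamma$, which meets no bad divisor. Two cases remain.

\medskip\noindent{\em Case 2: $p$ is a generic point of a bad divisor, and $Q>0$.}
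We show that this cannot occur either. Choose $s$ so that, with $\ell=s^e$,
$$F=2\Re\ell+Q(z)+o(|\ell|+|z|^2),\qquad\zeta_1=\ell+H(z)+o(|\ell|+|z|^2).$$
The set $L_p$ consists of $e$ sectors, at least one of which lies in $\Gamma$. Take $f=\bar u$ as in (\ref{gam}). Take $g$ vanishing to high order at the other points over $Z_1$, and such that $g\alpha=s^{e\gamma-1}\cdot\mbox{unit}\cdot ds\wedge dz$ near $p$ with $\gamma-\gamma'\in\Z$.

Put $\kappa=\gamma+\gamma'+n-1$ and fix $k>\kappa$. Multiply the integral in (\ref{cauchy}) at $t=0$ by $c^{k-\kappa}$, and let $c\downarrow0$. On $L_p$ we have $|c-\zeta_1|\ge\veps(c+|\ell|+|z|^2)$, so dominated convergence applies after rescaling. All sectors give the same limit, and therefore
$$\int_{2\Re\ell+Q<0}\frac{\ell^{\gamma-1}\bar\ell^{\gamma'-1}}{(1-\ell-H(z))^k}=0 .$$
This holds for an open set of $H$. By holomorphy it holds on the convex set $2\Re H<Q$, which contains $H=0$. For $H=0$, integrate in $z$ and put $\ell=-|\ell|e^{i\vartheta}$. The integral becomes a nonzero multiple of
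$$\int_{-\pi/2}^{\pi/2}\cos^{n-1}\vartheta\;e^{-i(2\gamma'+n-1)\vartheta}d\vartheta=\frac{2^{1-n}\pi\,(n-1)!}{\Gamma(n+\gamma')\,\Gamma(1-\gamma')}.$$
This is nonzero by (\ref{gam}), a contradiction.

\medskip\noindent{\em Case 3: each $p\in\bar\Gamma$ over $Z_1$ lies on no bad divisor and has $L_p\subset\Gamma$.}
Then no other component of $\{F<0\}$ is attached to $\Gamma$ at these points. By (B), it remains to prove that $I$ is smooth across $t_1$.

Let $T=\nu_*(\psi g\mu)$, where $\psi$ is a cutoff equal to $1$ near these points. Take holomorphic coordinates $(z,v)$ with $S=\{v=0\}$, and put
$$\hat T(z,\theta)=\int e^{\theta\cdot v-\overline{\theta\cdot v}}\,T(z,v).$$
Near almost every $(z,\theta)$ there is a differentiable expansion, as $\tau\to\infty$ in $\C$,
\begin{equation}\label{symb}
\hat T(z,\tau\theta)\sim\sum c_{\gamma,\gamma',j}(z,\theta)\,\tau^{-\gamma}\bar\tau^{-\gamma'}\log^j|\tau|,\qquad\gamma-\gamma'\in\Z,\quad\gamma>0 .
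\end{equation}
To see this, resolve singularities with $\theta$ among the variables, so that $\ell=\theta\cdot v$ is a monomial. Outside a closed null set, $(z,\theta)$ is part of the adapted coordinates. As in Barlet's theorem \cite{Ba}, the Mellin transform expands the push-forward under $\ell$ in terms $\ell^{\gamma-1}\bar\ell^{\gamma'-1}\log^j|\ell|$. Here $\gamma>0$ because $g\alpha$ has no poles. For $\psi$ of small support the push-forward is smooth away from $\ell=0$, and its Fourier transform gives (\ref{symb}).

Countably many charts, cutoffs and functions $g$ suffice. So we may assume that (\ref{symb}) holds near our critical covector. By Lebesgue's density theorem, we may also assume that each coefficient is either nonzero or flat there.

Suppose that some coefficient is nonzero. Among the nonzero ones, keep those with least $\gamma+\gamma'$, and then with greatest $j$. For $\Re\sigma=\frac12$ and a cutoff $\psi_1$ near $Z_1$, put
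$$G_\lambda(\sigma)=\big\langle T,\ \psi_1e^{\lambda(\zeta_1-\sigma F-N_0F^2)}\big\rangle .$$
By (\ref{peak}), the real part of the exponent is at most $-\veps\lambda|Z-Z_1|^2$. Its differential at $Z_1$ corresponds to $\tau=\lambda(1-\sigma)$ and $\bar\tau=\lambda\sigma$. Use Fourier inversion in $v$ and stationary phase \cite[Theorem 7.7.5]{Ho}, with large parameter $\lambda|\sigma|$. After division by powers of $\lambda$ and $\log\lambda$, the functions $G_\lambda$ converge as tempered distributions on the line to a nonzero multiple of
$$G(\sigma)=\Lambda(\sigma)^{-1/2}\sum c_{\gamma,\gamma',j}\,(1-\sigma)^{-\gamma}\sigma^{-\gamma'}.$$

On the other hand, the region $F<0$ contributes $O(|\sigma|e^{-\veps\lambda})$ to $G_\lambda$. Indeed, by (\ref{peak}) we may replace $\psi_1$ there by a narrow cutoff in $F$ on $\Gamma$, and then apply (\ref{lap}). Hence $G$ is the Fourier transform of a tempered distribution supported on a half-line, and extends holomorphically to $\Re\sigma>\frac12$. But all $\gamma$ are positive, so $G$ is unbounded as $\sigma\to1$. This is a contradiction.

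Thus all the coefficients in (\ref{symb}) are flat at the critical covector. By stationary phase, $\langle T,fe^{i\lambda F}\rangle=O(|\lambda|^{-\infty})$ for every smooth $f$ supported near $Z_1$. So $F_*(fT)$ is smooth. Together with (A), this shows that $I$ is smooth across $t_1$.
\epf

We conclude the proof of Theorem \ref{segre}. Let $b_1\to0$ in Lemma \ref{morse}. For small $t>0$ we have $Y_{t_0+t}\subset Y(2t,b)$. So $Y_{t_0+t}$ meets no bad divisor, and its part below any negative level of $D$ lies in $Y_{t_0}$. Since $D$ has no small positive critical values, (i) and (ii) hold for $t_0+t$.

For (iii), add the pairs $(g,f_{\beta,j})$ and $(g,\zeta f_{\beta,j})$ to the list. In the limit $b_1\to0$, the identity $I=\hat I$ shows that $v_j(t')=\int_{Y_{t'}}f_{\beta,j}\,g\mu$ is analytic near $t'=t_0$. By (A) and (B), it is also analytic on $(t_0,t_0+t)$. The function $\sum(-1)^jv_j^{(j+1)}$ vanishes below $t_0$, hence up to $t_0+t$. This is (iii).
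\epf

\section{Proof that the branch locus is Levi degenerate}\label{s4}

An irreducible hypersurface $\{\rho(x,y)=0\}\subset X$ is called {\em Levi degenerate} if
$$\det\left(\begin{array}{cc}0&\rho_y\\ \rho_x&\rho_{xy}\end{array}\right)$$
vanishes identically on it, where $\rho$ is a reduced equation.

\begin{proposition}\label{levi}
Every component of the branch locus of $\pi:V\to X$ is Levi degenerate.
\end{proposition}
\pf
Suppose that $\pi$ ramifies to order $e\ge2$ along a divisor over a nondegenerate hypersurface $\{\rho=0\}$. Near a generic point we have $\rho=s^e$ and
$$\varphi=a\log\rho+\sum_{j=0}^{e-1}\varphi_j\,\rho^{j/e},$$
where $a$ is rational and the $\varphi_j$ are holomorphic in $(x,y)$.

Suppose first that $a=0$. For generic $o$, the divisor gives a divisor of $\tilde Y$. By Theorem \ref{segre}, $\nu$ is an immersion at its generic point, which forces $\varphi_1\ne0$ there. By nondegeneracy, $\det\varphi_{xy}$ is then a unit times $\rho^{n/e-n-1}$. So $\eta$ has order $n-en-1<0$ in $s$. This contradicts Theorem \ref{segre}.

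Now let $a\ne0$. If $\varphi_1,\dots,\varphi_{e-1}$ all vanish, then $\epsilon K$ is a branch of $K$ for some root of unity $\epsilon\ne1$. Then $\epsilon^{-1}o\in Y$ and $r(\epsilon^{-1}o)=1$, again contradicting Theorem \ref{segre}. So $\varphi-a\log\rho$ has a least non-integral exponent $\gamma>0$.

Multiplying $\varphi$ by a constant preserves finiteness of the expansion, so we may take $a=-1$. At a generic point, choose coordinates $x=(x_0,x')$ and $y=(y_0,y')$, with weights $(2,1)$, in which the leading part of $\rho$ is
$$\varrho=x_0+y_0-x'\cdot y'.$$
Under weighted dilations, every local branch of $\varphi$ converges to $-\log\varrho$ modulo constants. The normalized difference of two consecutive branches converges to $\varrho^\gamma$. Hence, for the potentials $\Phi(\varrho)=-\log\varrho+\epsilon\varrho^\gamma$, the series $P$ is finite to first order in $\epsilon$. By invariance under Heisenberg translations and dilations,
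$$P=P_0(m)\big(1+\epsilon\,q(m)\varrho^\gamma\big)+O(\epsilon^2),$$
and $q(m)$ is a rational function.

Apply (\ref{rep1}) to $u(z)=e^{-mz_0}$ at $x'=0$. In the variables $v=\varrho(x,y)$, $v'=\varrho(z,y)$, $z'$ and $y'$, the integral factors. We find that
$$\int P\,e^{m(\Phi(v)+v)}dv\cdot\int\Phi''(v')\,(-\Phi'(v'))^{n-1}e^{-m(\Phi(v')+v')}dv'$$
is independent of $\epsilon$. To first order, the second integrand is
$$v'^{\,m-n-1}e^{-mv'}\big(1-\epsilon\,(m+\gamma(n-\gamma))\,v'^{\,\gamma}\big).$$
Differentiate at $\epsilon=0$, and use the integrals of Hankel and Euler for the Gamma function. We get, as asymptotic series,
$$\frac{m+q(m)}{m+\gamma(n-\gamma)}=\frac{\Gamma(m-n+\gamma)\,\Gamma(m-\gamma)}{\Gamma(m-n)\,\Gamma(m)}.$$
So the rational function $R$ on the left satisfies
$$\frac{R(m+1)}{R(m)}=\frac{(m-n+\gamma)(m-\gamma)}{(m-n)\,m}.$$
For rational $R$, such a quotient has equally many zeros and poles in $\Z$. Since $\gamma\notin\Z$, this is a contradiction.
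\epf

\begin{remark}\rm
The Kepler potential $\sqrt{z\cdot w}$ branches along a hypersurface invariant under separate dilations of $z$ and $w$. That hypersurface is Levi degenerate. So degenerate branching cannot be excluded by a local argument.
\end{remark}

\section{Coverings with Levi degenerate branch locus}\label{s5}

\begin{theorem}\label{cover}
Let $\pi:V\to X=\C P^n\times\C P^n$ be a finite surjective morphism from an irreducible normal variety. Suppose that $\pi$ has a holomorphic section near $\Delta$, and that every component of its branch locus ${\cal B}$ is Levi degenerate. Then $\pi$ is an isomorphism.
\end{theorem}
\pf
By purity, ${\cal B}$ is a hypersurface or is empty. We need a form of Hartogs' continuity principle.

\begin{lemma}\label{hartogs}
Let a holomorphic section of $\pi$ be given on one side of a smooth real hypersurface through $p\in X$. Suppose that the complex tangent hyperplane at $p$ is not contained in the tangent cone of ${\cal B}$ at $p$. Then the section extends to a neighbourhood of $p$.
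\end{lemma}
\pf
Choose coordinates $(u,v)\in\C\times\C^{2n-1}$ at $p$ such that the $u$-axis lies in the hyperplane and ${\cal B}\subset\{|u|\le C|v|\}$. For small $\delta$, the section is defined near a disc $\{|u|\le3C\delta,\ v=v_0\}$ with $|v_0|=\delta$. The shell $\{2C\delta<|u|<3C\delta,\ |v|<2\delta\}$ misses ${\cal B}$, and its fundamental group is generated by a circle in that disc. So the section extends to the shell. Hartogs' theorem completes the proof.
\epf

Let $G=PGL_{n+1}(\C)$. Define the submersion
$$\Psi:G\times\C P^n\to X,\qquad\Psi(g,x)=(x,\overline{gx}),$$
and put $\Delta_g=\Psi(g,\C P^n)$. A {\em lift} of $\Delta_g$ is a continuous section over $\Delta_g$ with values in the unramified locus of $\pi$. Lifts persist under small changes of $g$, and $\Delta$ has one. By Hardt's triviality theorem \cite{BCR}, $G$ has a semialgebraic stratification over whose strata the lifts form trivial families.

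\medskip\noindent{\em Claim. A family of lifts on one side of a semialgebraic real hypersurface ${\cal H}\subset G$ extends across the generic point of ${\cal H}$.}

Suppose not. Since $\pi$ is finite, the lifts have continuous limits on ${\cal H}$. Then for each $g$ in an open part of ${\cal H}$, there is an $x$ at which the limit is a ramification point. Let $f$ be a defining function of ${\cal H}$. Composing the lifts with any local section of $\Psi$ through $(g,x)$ gives a section of $\pi$ on the pull-back of $\{f>0\}$, and this section does not extend.

If $df$ did not vanish on $\ker d\Psi$, its pull-back could be made arbitrary, contradicting Lemma \ref{hartogs}. So $df=\Psi^*\Re\Xi$ for a holomorphic covector $\Xi\ne0$. In particular, $\Re\Xi$ annihilates $T\Delta_g$. By Lemma \ref{hartogs} again, $\ker\Xi$ lies in the tangent cone of ${\cal B}$. It is therefore a limit of tangent hyperplanes of ${\cal B}$. So $\Xi$ belongs to the closure ${\cal N}$ of the conormal bundle of the regular part of ${\cal B}$.

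Consider the set
$${\cal L}=\{(g,\Xi):\ \Xi\in{\cal N}\setminus0,\ \Re\Xi\mbox{ is conormal to }\Delta_g\}.$$
The variety ${\cal N}$ has real dimension $4n$. Since $G$ acts transitively on $T^*\C P^n\setminus0$, each nonempty fibre of ${\cal L}\to{\cal N}$ has real codimension $4n$ in $G$. So $\dim{\cal L}\le\dim G$, and the part of ${\cal L}$ over any proper subvariety of a component of ${\cal B}$ has smaller dimension. The pairs $(g,\Xi)$ found above, together with their real multiples, form a semialgebraic set of dimension at least $\dim{\cal H}+1=\dim G$. They therefore fill an open subset of ${\cal L}$, lying over generic points of ${\cal B}$.

At such a point ${\cal B}=\{\rho=0\}$ is smooth, $\Xi=d\rho$, and $V$ is locally $s^e=\rho$ with $e\ge2$. So for nearby $g'$ on the given side of ${\cal H}$, the manifold $\Delta_{g'}$ misses ${\cal B}$ near the point. Use affine coordinates centred at $x$, and put $\rho_g(x)=\rho(x,\overline{gx})$. Then $d\rho_g(0)=2i\Im\xi$, where $\xi=\partial_x\rho\ne0$. On the smooth hypersurface $\{\Im\rho_g=0\}$, the function $\Re\rho_g$ cannot change sign, since otherwise $\rho_{g'}$ would have a zero. So its Hessian $H$ is semidefinite on $\{\Im\xi=0\}$.

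By Levi degeneracy, there is a vector $v\ne0$ in $\ker\xi$ such that $\rho_{xy}(v,\cdot)$ vanishes on $\ker\partial_y\rho$. That kernel contains $\overline{dg(v)}$, so
$$H(v,v)+H(iv,iv)=4\Re\rho_{xy}\big(v,\overline{dg(v)}\big)=0 .$$
By semidefiniteness, $H(v,v_0)=0$ whenever $\xi(v_0)=1$.

Now compose $g$ with the projective map $x\mapsto x/(1-c(x))$, where $c$ is a small linear form. The pair $(g,\Xi)$ stays in our open subset of ${\cal L}$, so $H(v,v_0)$ must remain zero. But the quadratic part of $\rho_g$ changes by $-\overline{\xi(x)c(x)}$, and $H(v,v_0)$ changes by $-\Re c(v)$. This contradiction proves the claim.

\medskip
By the claim, the lifts form a nonempty finite covering of an open set $G^\circ\subset G$ whose complement is semialgebraic of codimension at least two. Their union is open and closed in
$$V\times_X(G^\circ\times\C P^n).$$
This space is connected. Indeed, it is obtained from a bundle with connected fibres over the irreducible normal variety $V$ by removing a set of codimension at least two. So the lifts fill it, and $\Delta_g$ misses ${\cal B}$ for every $g\in G^\circ$.

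However, any hypersurface of $X$ meets some $\Delta_g$ transversally at a point, and so meets $\Delta_g$ for an open set of $g$. Hence ${\cal B}$ is empty. Since $X$ is simply connected, $\pi$ is an isomorphism.
\epf

\noindent{\bf Proof of Theorem \ref{main}: }
By Proposition \ref{levi} and Theorem \ref{cover}, the function $K$ is rational. For generic $o$ and $Z$, the point $Z/K(Z,\bar o)$ lies in the Segre variety of $o$. So Theorem \ref{segre} gives
$$|K(Z,\bar o)|^2\le r(Z)\,r(o).$$
Thus $K$ has no poles. It is homogeneous of degree one in each variable, so it is bilinear. Therefore $r(Z)=K(Z,\bar Z)$ is a positive definite Hermitian form.
\epf

\begin{remark}\label{last}\rm
The essential use of algebraicity is that it continues $K$ to a finite covering of $X$. By Theorem \ref{main}, the full Lu--Tian conjecture is equivalent to the statement that a smooth metric on ${\cal O}(1)$ without logarithmic term is real algebraic. We have not proved that statement.
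\end{remark}

\end{document}
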